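\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\uu}{\uparrow\uparrow}
\newcommand{\uuu}{\uparrow\uparrow\uparrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\DeclareMathOperator{\TTT}{TTT}
\DeclareMathOperator{\Gr}{Graham}

\title{Pigeonholes put Graham's number below $2\uuu 4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graham and Rothschild \cite{GR} asked for the least $n$ such that every $2$-coloring of the complete graph on $\{\pm1\}^n$ has a monochromatic $K_4$ with coplanar vertices. Lavrov, Lee and Mackey proved $n<2\uuu 6$ from the Hales-Jewett theorem, and Furukawa proved $n\le 2\uu 16$ from the hypergraph Ramsey theorem and a computer search. We give a short proof that $n<2\uu 6565<2\uuu 4$ which needs nothing beyond the pigeonhole principle. If the computer search is admitted, the same argument gives $n<2\uu 9$.
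\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}

Let $Q_n=\{\pm1\}^n\subset\mathbb{R}^n$. An \emph{edge} is any pair of distinct points of $Q_n$, and an \emph{edge-coloring} makes each edge red or blue. A \emph{planar $K_4$} consists of four coplanar points of $Q_n$ and the six edges joining them. As in \cite{LLM}, we write $\Gr(2)$ for the least $n$ such that every edge-coloring of $Q_n$ has a monochromatic planar $K_4$. This is the number meant in the title.

\subsubsection{Directions}

A \emph{direction} is a nonzero vector in $\{-1,0,1\}^n$, and its \emph{support} is the set of its nonzero coordinates. The edge $\{x,y\}$ has direction $(x-y)/2$, defined up to sign. Every direction belongs to some edge, and two edges are parallel exactly when their directions agree up to sign.

\subsubsection{Boxes}

Split the coordinates into $d$ blocks, so that $Q_n=X_1\times\dots\times X_d$ with each $X_i$ a cube. A \emph{$d$-dimensional box} is a set
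$$\{p_1,q_1\}\times\dots\times\{p_d,q_d\},\qquad p_i,q_i\in X_i,\quad p_i\ne q_i.$$
Its points are $w\pm b_1\pm\dots\pm b_d$, where $w$ is its center and $b_i$ equals $(p_i-q_i)/2$ on block $i$ and $0$ elsewhere. The vectors $w,b_1,\dots,b_d$ lie in $\{-1,0,1\}^n$ and have disjoint supports, and no $b_i$ is zero. The box is therefore an affine copy of $Q_d$, with the same parallel edges and the same planar $K_4$s.

\subsubsection{Up-arrows}

The number $2\uu k$ is a tower of $k$ twos, so $2\uu 3=16$ and $2\uu 4=65536$. We set $2\uuu 1=2$ and $2\uuu(k+1)=2\uu(2\uuu k)$. In particular, $2\uuu 4=2\uu 65536$.

\subsection{Previous results on $\Gr(2)$}

Graham and Rothschild \cite{GR} proved that $\Gr(2)$ is finite and at least $6$. Exoo \cite{Exoo} raised the lower bound to $11$, and Barkley \cite{Barkley} to $13$.

The main result of Lavrov, Lee and Mackey \cite{LLM} is the upper bound
\begin{equation}\label{eq:llm}
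\Gr(2)\le 2\uu 2\uu 2\uu 9<2\uuu 6.
\end{equation}
Their proof starts from a special case: colorings of $Q_d$ in which parallel edges have the same color. They show that such a coloring has a monochromatic planar $K_4$ for $d=6$ by a computer search on $364$ Boolean variables, and for $d=2\uu 18$ by hand, using Folkman's finite unions theorem. For either $d$ they deduce $\Gr(2)\le\TTT(4,2,d)+1$, where $\TTT$ is a variant of the Hales-Jewett number. They then apply Shelah's bounds \cite{Shelah}. Lipka \cite{Lipka} sharpened this last step to get $\Gr(2)<2\uuu 5$.

Recently, Furukawa \cite{Furukawa} proved $\Gr(2)\le 2\uu 16$. That proof uses Ramsey's theorem for $12$-uniform hypergraphs, with the Erd\H{o}s-Rado bounds, to find a copy of $Q_6$ in which parallel edges have the same color. It then invokes the computer search of \cite{LLM}.

\subsection{New results}

We prove the following strengthening of \eqref{eq:llm}.

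\begin{thm}\label{thm:main}
$\Gr(2)<2\uu 6565<2\uuu 4$.
\end{thm}

The proof is self-contained. It uses no computer, and none of the theorems of Ramsey, Folkman, or Hales and Jewett. The intermediate inequality involving $\TTT$ is bypassed rather than reproved.

Furukawa's bound is smaller than that of Theorem~\ref{thm:main}, because the computer search settles the special case in a much lower dimension. Given the same input, our argument improves that bound as well.

\begin{thm}[Computer-assisted]\label{thm:computer}
$\Gr(2)<2\uu 9$.
\end{thm}

The new step is the proof of the special case, Lemma~\ref{lem:special}. We need only make the longest diagonals of one $9$-dimensional subcube the same color; a single rule about splitting sets then produces a contradiction. The other ingredients are known. The special case, its description by directions, and the device of forcing one direction's color from three others come from \cite{LLM}. Passing directly to a subcube where the special case applies is Furukawa's approach. Lemma~\ref{lem:points} is a form of Hilbert's cube lemma \cite{Hilbert}, essentially as in \cite[Lemma 3]{Lipka}, and Lemma~\ref{lem:parallel} is a form of Shelah's cube lemma \cite{Shelah}. We prove both in full.

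\section{Bounds on $\Gr(2)$}

\subsection{Setup}

We begin by coloring points instead of edges.

\begin{lem}\label{lem:points}
Let $k\ge1$ and $n=3^k-1$. Every $2$-coloring of the points of $Q_n$ has a monochromatic $k$-dimensional box.
\end{lem}

\begin{proof}
We induct on $k$, always using blocks of sizes $2,6,\dots,2\cdot3^{k-1}$. For $k=1$, two of the four points of $Q_2$ share a color.

To pass from $k$ to $k+1$, write the larger cube as $Q_n\times Q_{2n+2}$. For each $z\in Q_{2n+2}$, the slice $Q_n\times\{z\}$ contains a monochromatic box $B_z\times\{z\}$. The box $B_z$ is determined by its corners $(p_1,\dots,p_k)$ and $(q_1,\dots,q_k)$, so there are at most $2\cdot4^n<2^{2n+2}$ possibilities for the box and its color. Hence two points $z\ne z'$ give the same box and the same color, and $B_z\times\{z,z'\}$ is monochromatic.
\end{proof}

\subsection{A special case}

\begin{lem}\label{lem:special}
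Let $d=3^8=6561$. Every edge-coloring of $Q_d$ in which parallel edges have the same color has a monochromatic planar $K_4$.
\end{lem}

\begin{proof}
Suppose there is none. Give each direction the color of its edges, so that $a$ and $-a$ have the same color. If $a$ and $b$ are directions with disjoint supports, then
\begin{equation}\label{eq:k4}
a,\quad b,\quad a+b,\quad a-b\qquad\text{are not all the same color.}
\end{equation}
Indeed, they are the directions in the planar $K_4$ with vertices $c\pm a\pm b$, where $c$ is $0$ on the two supports and $1$ elsewhere.

Give each point $x\in Q_{d-1}$ the color of the direction $(x,1)$. By Lemma~\ref{lem:points}, some box $\{w\pm b_1\pm\dots\pm b_8\}$ is monochromatic, say red. Put $a_i=(b_i,0)$ for $i\le8$, and $a_9=(w,1)$. These nine directions have disjoint supports. Since negation preserves color, every sum $\pm a_1\pm\dots\pm a_9$ is red.

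Call a nonempty set $S\subseteq\{1,\dots,9\}$ \emph{red} if all the signed sums $\sum_{i\in S}\pm a_i$ are red, and \emph{blue} if they are all blue. A set may be neither, but cannot be both. The following rule holds.
\begin{itemize}
\item[$(*)$] If a red set is split into two nonempty parts, then one part is blue. The same is true with the colors exchanged.
\end{itemize}
For if neither part is blue, there is a red signed sum $a$ over one part and a red signed sum $b$ over the other. Then $a+b$ and $a-b$ are signed sums over the whole set, so they are red too, contrary to \eqref{eq:k4}.

Now let $S$ be a red set with $|S|\ge3$, and take distinct $i,j\in S$. By $(*)$, one of the sets $\{i\}$, $\{j\}$, $\{i,j\}$ is not blue. By $(*)$ again, deleting it from $S$ leaves a blue set. In the same way, a blue set of size at least $3$ becomes red on deleting one or two suitable elements. Starting from the red set $S_0=\{1,\dots,9\}$, we can do this four times, obtaining
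$$S_0\supsetneq S_1\supsetneq S_2\supsetneq S_3\supsetneq S_4\ne\emptyset$$
with $S_0$, $S_2$ and $S_4$ red.

By $(*)$, removing a red proper subset from a red set leaves a blue set. So $S_0\setminus S_2$, $S_2\setminus S_4$ and $S_0\setminus S_4$ are all blue. But the first two split the third, which contradicts $(*)$.
\end{proof}

\subsection{The upper bound}

It remains to find the special case inside an arbitrary coloring. Given $d\ge1$, define
\begin{equation}\label{eq:s}
s_0=d,\qquad s_i=s_{i-1}+4^{s_{i-1}}\quad(1\le i\le d).
\end{equation}

\begin{lem}\label{lem:parallel}
Let $n=s_d-d$. Every edge-coloring of $Q_n$ has a $d$-dimensional box in which parallel edges have the same color.
\end{lem}

\begin{proof}
Write $Q_n=X_1\times\dots\times X_d$, where $X_i$ has dimension $m_i=4^{s_{i-1}}$. We choose $p_i,q_i\in X_i$ in the order $i=d,d-1,\dots,1$. At step $i$, the set
$$Y_i=X_1\times\dots\times X_{i-1}\times\{p_{i+1},q_{i+1}\}\times\dots\times\{p_d,q_d\}$$
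has $2^{s_{i-1}-i}$ points, and hence fewer than $m_i$ pairs of points. Inserting a point $z\in X_i$ as block $i$ embeds $Y_i$ in $Q_n$, and so induces a $2$-coloring of these pairs. There are fewer than $2^{m_i}=|X_i|$ such colorings, so we can choose $p_i\ne q_i$ that induce the same one.

Consider an edge of the resulting box whose ends both have $p_i$ in block $i$. With that block deleted, its ends form a pair in $Y_i$. Replacing $p_i$ by $q_i$ at both ends therefore preserves its color. Two parallel edges of the box differ only in blocks on which each edge is constant, so they are linked by such replacements and their inverses. Thus they have the same color.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $d=6561$ and $n=s_d-d$. In any edge-coloring of $Q_n$, Lemma~\ref{lem:parallel} finds a copy of $Q_d$ in which parallel edges have the same color, and Lemma~\ref{lem:special} finds a monochromatic planar $K_4$ in that copy. Since $2d+2\le2\uu4$, Lemma~\ref{lem:growth} gives $n<2\uu6565$.
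\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:computer}]
The computer search of \cite[Lemma 2.2]{LLM} shows that every edge-coloring of $Q_6$ in which parallel edges have the same color has a monochromatic planar $K_4$. Use this in place of Lemma~\ref{lem:special}, with $d=6$. Now $2d+2\le2\uu3$, so Lemma~\ref{lem:growth} gives $n<2\uu9$.
\end{proof}

\appendix
\section{Rate of growth of the dimension}

\begin{lem}\label{lem:growth}
If $2d+2\le2\uu h$, then the sequence \eqref{eq:s} satisfies $s_d<2\uu(d+h)$.
\end{lem}

\begin{proof}
Put $t_i=2s_i+2$. Writing $s=s_{i-1}$ and using $s+1\le4^s$, we get
$$t_i=2(s+1)+2\cdot4^s\le4^{s+1}=2^{t_{i-1}}.$$
Since $t_0\le2\uu h$, it follows that $s_d<t_d\le2\uu(d+h)$.
\end{proof}

\end{document}
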